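# How to Construct Nearly Optimal Polar Codes in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the error probability of any bit-channel of a length-$n$ polar code, over any binary-input symmetric channel with rational transition probabilities, can be approximated within a factor $1+\delta$ in time polynomial in $\log n$ and $1/\delta$. For every $n$ and every dimension, an information set whose union bound is within a factor $1+\delta$ of the minimum can then be specified in time $n^{4/5}\,\mathrm{poly}(\log n,1/\delta)$. The method merges output symbols so as to preserve local moments, in place of degrading or upgrading. We also prove that the union bound is asymptotically tight at every rate below capacity, as conjectured by Shuval and Tal. The codes are therefore nearly optimal for the true error probability of successive cancellation decoding. Finally, minimizing the union bound exactly is NP-hard.

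**Index Terms:** channel polarization, construction algorithms, moment matching, polar codes, union bound.

## I. Introduction

Arıkan's polar codes [1] reach the capacity of every binary-input memoryless symmetric (BMS) channel $W$. A code of length $n=2^m$ is specified by an information set $\mathcal A$, which says which of the bit-channels $W_0,\dots,W_{n-1}$ carry data. Under successive cancellation (SC) decoding,

$$P_{\rm block}(\mathcal A)\le\sum_{i\in\mathcal A}P_e(W_i).\tag{1}$$

The construction problem is to minimize the right-hand side over $|\mathcal A|=k$. We denote the minimum by $P_{W,n}(k)$. The obstacle is that $W_i$ has exponentially many outputs.

Mori and Tanaka [2] treated the problem as density evolution. Tal and Vardy [3] made this tractable by degrading or upgrading every intermediate channel to $\mu$ outputs. Their main theorem, which builds on [4], fixes $W$, $\varepsilon>0$ and $\beta<1/2$. For large $n$, it produces in time $O(n)$ a code of rate at least $I(W)-\varepsilon$ with $P_{\rm block}\le2^{-n^\beta}$. Guruswami and Xia [5] made the length and the construction time polynomial in $1/\varepsilon$. Mondelli, Hassani and Urbanke [6] used a partial order to reduce the number of reliability evaluations to roughly $n/\log^{3/2}n$. Recently, Xu, Wiese and Boche [7] derived exact complex-analytic expressions for the Bhattacharyya parameters $Z(W_i)$, with exponentially many terms.

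None of these results guarantees an efficiently constructed code within a constant factor of $P_{W,n}(k)$. Degrading to $\mu$ outputs can lose order $\mu^{-2}$ in capacity [8], whereas the relevant error probabilities are about $2^{-\sqrt n}$. Our first theorem gives such a guarantee, at all lengths and rates.

**Theorem 1.** *Let $W$ be a BMS channel whose transition probabilities are rationals of total length $L$ bits. Let $n=2^m$ and $0<\delta<1$. There are deterministic algorithms with the following properties.*

*(a) Given $i$, one computes $P_e(W_i)$ within a factor $1+\delta$ in time $\mathrm{poly}(L,\log n,1/\delta)$. One computes $Z(W_i)$ within a factor $1+\delta$ in time $\mathrm{poly}(L,\log n,\log(1/\delta))$.*

*(b) Given $k$, one computes in time $n^{4/5}\,\mathrm{poly}(L,\log n,1/\delta)$ a description of a set $\mathcal A$ with $|\mathcal A|=k$ and*
$$\sum_{i\in\mathcal A}P_e(W_i)\le(1+\delta)P_{W,n}(k).$$
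*The description has $O(\log(nL/\delta))$ bits. Given it and $W$, membership in $\mathcal A$ is decided in time $\mathrm{poly}(L,\log n,1/\delta)$. Listing $\mathcal A$ takes $O(n)$ further operations on words of $O(\log(nL/\delta))$ bits.*

Outputs are floating-point numbers. Part (a) alone strengthens the theorem of [3]. Take $\delta=1/2$ and keep the indices whose estimate is at most $2^{-n^\beta}/(2n)$. Then $P_{\rm block}\le2^{-n^\beta}$, the rate tends to $I(W)$ by [9], and each index is classified in polylogarithmic time with no preprocessing.

One would prefer to minimize the left-hand side of (1). Bastani Parizi and Telatar [10] showed that (1) is asymptotically tight for the binary erasure channel (BEC). Shuval and Tal [11] conjectured the same for every BMS channel. Our second theorem proves this at every rate below capacity.

**Theorem 2.** *Let $W$ be a BMS channel, with any output alphabet and $0<Z(W)<1$. For all sufficiently large $n$, every set $\mathcal A$ with $\max_{i\in\mathcal A}P_e(W_i)\le2^{-n^{0.45}}$ satisfies*
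$$P_{\rm block}(\mathcal A)\ge\Big(1-\frac1n\Big)\sum_{i\in\mathcal A}P_e(W_i).$$

**Corollary 3.** *Fix $W$ and $R<I(W)$. For all large $n$ and all $k\le Rn$, every set of size $k$ has $P_{\rm block}\ge(1-1/n)P_{W,n}(k)$. Hence the code of Theorem 1(b) has SC error probability within a factor $(1+\delta)/(1-1/n)$ of the best over all information sets of size $k$.*

*Proof.* For $\beta<1/2$, the fraction of indices with $Z(W_i)\le2^{-n^\beta}$ tends to $I(W)$ [9]. So $P_{W,n}(k)\le2^{-n^{0.45}}$ for large $n$. If a set contains an index with $P_e(W_i)>2^{-n^{0.45}}$, then its block error probability is at least $P_e(W_i)>P_{W,n}(k)$. Otherwise Theorem 2 applies. ∎

For a fixed channel, taking $\delta=n^{-c}$ with a small constant $c>0$ thus gives an asymptotically optimal code in linear time. The factor $1+\delta$ cannot be removed.

**Theorem 4.** *Unless $\mathrm P=\mathrm{NP}$, no algorithm running in time $\mathrm{poly}(L,n)$ finds a set attaining $P_{W,n}(k)$ for all $W,n,k$. Likewise, none computes $P_e(W_i)$ within a factor $1+\delta$ in time $\mathrm{poly}(L,n,\log(1/\delta))$.*

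These statements have limits. The polynomials in Theorem 1 have high degree, and we make no practical claim at short lengths. We do not know whether the factor $n^{4/5}$ can be made polylogarithmic. Theorem 4 treats $W$ as part of the input and says nothing about one fixed channel.

Several ingredients come from elsewhere. The merge-after-each-transform scheme is that of [3]. Our merge is the local recombination of Litterer and Lyons [12], on a geometrically graded mesh. Tracking very good channels by doubling and squaring goes back to [9], and pruning polarized subtrees is used for decoding in [13], [14]. The use of pairwise correlations in Theorem 2 follows [10]. For the related problem of total variation distance between product distributions, exact computation is #P-hard [15], and relative approximation takes time polynomial in the number of factors [16].

Section II fixes notation, and Section III introduces a distance between channels. Section IV outlines the algorithms, and Section V supplies the merging function. Section VI studies very good channels. Theorem 1 is proved in Section VII and Theorem 2 in Section VIII. Section IX treats continuous outputs, and the Appendix proves Theorem 4.

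## II. Polar Codes

The standard facts in this section can be found in [1] and [17, Ch. 4]. Every BMS channel $V$ is equivalent to a binary symmetric channel whose crossover probability $p\in[0,1/2]$ is random and is revealed to the receiver. We write $\mathbb E_V$ for expectation over $p$, and set

$$t=1-2p,\qquad \ell=\ln\frac{1+t}{1-t},\qquad z=\sqrt{1-t^2}=\operatorname{sech}(\ell/2).$$

Then $P_e(V)=\mathbb E_V\,p$ and $Z(V)=\mathbb E_V\,z$. Let $T=\pm t$, with a fair independent sign. For independent copies $T_1,T_2$, Arıkan's transforms are given by

$$\mathbb E_{V^-}f(T)=\mathbb E f(T_1T_2),\qquad \mathbb E_{V^+}f(T)=\mathbb E\Big[(1+T_1T_2)f\Big(\frac{T_1+T_2}{1+T_1T_2}\Big)\Big],\tag{2}$$

where a term with $T_1T_2=-1$ in the second formula is zero. With $Z=Z(V)$ and $P_e=P_e(V)$,

$$Z(V^+)=Z^2,\qquad Z\sqrt{2-Z^2}\le Z(V^-)\le2Z-Z^2,\tag{3}$$

$$P_e(V^-)=2P_e(1-P_e),\qquad \frac{Z^2}{4}\le\frac{1-\sqrt{1-Z^2}}2\le P_e\le\frac Z2.\tag{4}$$

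A *node* is a channel $W^s$, where $s$ is a string of at most $m$ signs applied from left to right. The nodes form a binary tree. Its leaves are the bit-channels, with $-$ and $+$ read as the binary digits $0$ and $1$. We write $w(s)$ for the number of plus signs in $s$, and $+^w$ for a run of $w$ of them.

Assume $m\ge1$ and $Z(W)>0$, the other cases being trivial. Then $Z(W)\ge2^{-L}$. For a channel that is not rational, let $L$ be any positive integer with this property. By (3), every node has $Z\ge2^{-nL}$.

The *tilted log-likelihood ratio* $\Lambda$ of $V$ is obtained by reweighting the law of $p$ by $z/Z(V)$ and taking $\pm\ell$ with a fair sign. Equivalently, it is the log-likelihood ratio of an output drawn with probability proportional to $\sqrt{V(y|0)V(y|1)}$. Hence the variable $\Lambda$ of $V^+$ is the sum of two independent copies of that of $V$. Put

$$\chi_V(\omega)=\mathbb E\cos\omega\Lambda,\qquad\Phi_V=Z(V)\chi_V,\qquad\psi_V(\theta)=\mathbb E\cosh\theta\Lambda=\mathbb Ee^{\theta\Lambda}.$$

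The plus transform squares all three functions. Also $\psi_V(1/2)\le1/Z(V)$, and $P_e(V)=\frac12Z(V)\,\mathbb Ee^{-|\Lambda|/2}$.

## III. A Distance Between Channels

Let $\mathcal F$ be the class of functions holomorphic in the open unit disc with $|f|\le1$ and $|f'|\le1$. These extend to 1-Lipschitz functions on the closed disc. Define

$$d(V,Q)=\sup_{f\in\mathcal F}\big|\mathbb E_Vf(T)-\mathbb E_Qf(T)\big|.$$

This distance plays the role that degradation plays in [3].

**Lemma 5.** *$d(V^\pm,Q^\pm)\le6\,d(V,Q)$.*

*Proof.* Fix $f\in\mathcal F$ and $\tau\in[-1,1]$. The function $f(\tau t)$ is in $\mathcal F$. Now let $g(t)=(1+\tau t)f\big(\frac{t+\tau}{1+\tau t}\big)$. For $|\tau|<1$ the inner map preserves the disc, so $|g|\le2$ and

$$|g'(t)|\le|\tau|+\frac{1-\tau^2}{|1+\tau t|}\le3.$$

For $|\tau|=1$ we have $g(t)=(1+\tau t)f(\tau)$, and the same bounds hold. Thus $g/3\in\mathcal F$. In (2), replace first the law of $T_1$ and then that of $T_2$. Each replacement costs at most $3d(V,Q)$. ∎

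We have $\Phi_V(\omega)=\mathbb E_V\,g_\omega(T)$, where

$$g_\omega(t)=\sqrt{1-t^2}\,\cos\Big(\omega\ln\frac{1+t}{1-t}\Big),\qquad g_\omega(\pm1)=0.$$

This function is even, and $|g_\omega'(t)|\le(1+2|\omega|)/\sqrt{1-t}$ on $[0,1)$. Therefore

$$|g_\omega(t)-g_\omega(t')|\le2(1+2|\omega|)\sqrt{|t-t'|},\qquad t,t'\in[0,1].\tag{5}$$

**Lemma 6.** *For real $\omega$, $\ |\Phi_V(\omega)-\Phi_Q(\omega)|\le6e^{2|\omega|}d(V,Q)^{1/3}$.*

*Proof.* We may assume $d=d(V,Q)<1$. In the disc, the logarithm in $g_\omega$ has imaginary part less than $\pi/2$ in modulus. So $g_\omega$ is holomorphic there and bounded by $\sqrt2e^{2|\omega|}$. By Cauchy's estimate, for $0<\eta<1$ the function $g_\omega((1-\eta)t)$ is $\sqrt2e^{2|\omega|}/\eta$ times a member of $\mathcal F$. By (5), the difference in the lemma is at most

$$\sqrt2e^{2|\omega|}d/\eta+4(1+2|\omega|)\sqrt\eta.$$

Take $\eta=d^{2/3}$, or let $\eta\to0$ if $d=0$. ∎

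## IV. High-Level Description of the Algorithms

We need a polynomial-time function $\mathsf{merge}(V,b)$. It returns a channel within distance $2^{-b}$ of $V$, for which $t$ takes $O(b^2)$ values, all values and probabilities being dyadic rationals of $O(b)$ bits. It is constructed in Section V.

> **Algorithm A** (approximating $W^s$ to precision $b$)
> 1. Set $b'=b+3m+3$ and $Q\leftarrow\mathsf{merge}(W,b')$.
> 2. For each sign $s_j$ in turn, set $Q\leftarrow\mathsf{merge}(Q^{s_j},b')$.
> 3. Return $Q$.

**Proposition 7.** *Algorithm A runs in time $\mathrm{poly}(L,m,b)$ and returns $Q$ with $d(W^s,Q)\le2^{-b}$. Consequently, given $\Omega\ge1$, one can find in time $\mathrm{poly}(L,m,b,\Omega)$ a rational polynomial within $2^{-b}$ of $\Phi_{W^s}$ on $[-\Omega,\Omega]$. In particular, $Z(W^s)=\Phi_{W^s}(0)$ can be computed to $b$ binary places in time $\mathrm{poly}(L,m,b)$.*

*Proof.* By (2), each transform takes polynomial time. By Lemma 5, the final distance is at most $2^{-b'}\sum_{j=0}^m6^j\le2^{-b}$.

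For the second claim, run the algorithm with precision $O(b+\Omega)$ and apply Lemma 6. The function $\Phi_Q$ is a combination of cosines with frequencies $O(b+m+\Omega)$. Replace these by Taylor polynomials of degree $O(\Omega(b+m+\Omega))$ and round the coefficients. ∎

Proposition 7 gives relative accuracy as long as $\log(1/Z)$ is polynomial in $m$. Beyond that point we use a formula. Define integers $a(s)$ by

$$a(\emptyset)=0,\qquad a(s-)=a(s)+1,\qquad a(s+)=2a(s).$$

Assume that $\delta\le1/16$ is a power of two, and set

$$M=50m+L,\qquad\gamma=\frac{\delta^2}{n^2L},\qquad\zeta=\frac{\gamma^{4M}}n.\tag{6}$$

Note that $\log(1/\zeta)=\mathrm{poly}(L,m,\log(1/\delta))$.

> **Algorithm B** (the estimate $\hat P_i$)
> Walk from the root toward leaf $i$. At each node $V$, compute an estimate $\hat Z$ within $\zeta/4$ of $Z(V)$, and apply the first rule that fits.
> 1. If $\hat Z\le3\zeta/4$, call $V$ *good*. Write $W_i=V^s$, evaluate $P_e(V^{+^{w(s)}})$, and return that value times $2^{a(s)}$.
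> 2. If $\hat Z\ge1-3\zeta/4$, call $V$ *bad* and return $1/2$.
> 3. Otherwise call $V$ *open*. If $V$ is a leaf, evaluate and return $P_e(V)$. If not, continue the walk.

The evaluations are done by Lemma 14 below. To construct a code of dimension $k$, we take the $k$ indices whose pairs $(\hat P_i,i)$ are lexicographically smallest.

## V. Merging Function

**Lemma 8.** *A function $\mathsf{merge}$ with the properties stated in Section IV exists.*

*Proof.* Let $c=b+3$. Since $T$ is symmetric and $\mathcal F$ is closed under taking even parts, it suffices to control $\mathbb Ef(t)$ for $f\in\mathcal F$.

First move all mass in $[1-2^{-c},1]$ to the point $1$. This costs at most $2^{-c}$.

Next consider $I_j=[1-2^{-j},1-2^{-j-1})$ for $0\le j<c$. Replace the law of $t$ on $I_j$ by a nonnegative measure on at most $c$ of its atoms, with the same moments of orders $0,\dots,c-1$. Such a measure is a basic feasible solution of a system of $c$ rational linear equations, so it exists and can be found in polynomial time.

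The half-length of $I_j$ is $2^{-j-2}$, and its midpoint is at distance $3\cdot2^{-j-2}$ from the unit circle. By Cauchy's estimates, $f$ differs on $I_j$ from its Taylor polynomial of degree $c-1$ by at most $\frac32\,3^{-c}$. The replacements therefore cost at most $3\cdot3^{-c}$ in total.

Finally, round the atoms to multiples of $2^{-c}$. Round their weights down to multiples of $2^{-c-\lceil2\log_2c\rceil}$, and put the leftover mass at $1$. This costs at most $3\cdot2^{-c}$.

The total error is at most $7\cdot2^{-c}\le2^{-b}$, and at most $c^2+1$ atoms remain. ∎

## VI. Very Good Channels

We show that once $Z$ is small enough, the minus transform doubles $Z$ and leaves the law of $\Lambda$ almost unchanged. Smallness of $Z$ alone does not imply this: for a binary symmetric channel with small $p$, the factor is close to $\sqrt2$. The relevant quantities are

$$B(V)=Z(V)\psi_V(1/4),\qquad\rho(V)=B(V)^2/Z(V).$$

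**Lemma 9.** *For $0\le\theta\le1/2$, $\ \psi_{V^-}(\theta)\le\psi_V(\theta)$.*

*Proof.* By (2), the variable $z$ of $V^-$ is $z_-=(z_1^2+z_2^2-z_1^2z_2^2)^{1/2}\ge\max(z_1,z_2)$. For $u>0$ put

$$\kappa(u,v)=\frac{u\,(u^2+v^2-u^2v^2)^{1/2}}{u^2+v^2}.$$

Then $z_-=z_1\kappa(z_1,z_2)+z_2\kappa(z_2,z_1)$, omitting a term if its $z_j$ is zero. The derivative of $\kappa^2$ with respect to $u^2$ is

$$\frac{v^2(u^2+v^2-2u^2v^2)}{(u^2+v^2)^3}\ge0.$$

Hence $\bar\kappa(u)=\mathbb E\kappa(u,z_2)$ is nondecreasing. On the other hand, $\cosh\theta\ell=g(z)$ for a nonincreasing function $g$. So

$$Z(V^-)=2\,\mathbb E_V[z\bar\kappa(z)],\qquad Z(V^-)\psi_{V^-}(\theta)=\mathbb E[z_-g(z_-)]\le2\,\mathbb E_V[z\bar\kappa(z)g(z)].$$

Now apply Chebyshev's association inequality to $\bar\kappa$ and $g$ under the tilted law. ∎

**Lemma 10.** *Every node $V$ with $Z(V)\le e^{-25m}$ satisfies $\rho(V)\le Z(V)^{1/(4M)}$.*

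*Proof.* Let $\theta=1/(100m)$ and $H(V)=\psi_V(\theta)Z(V)^{2\theta}$. By Lemma 9 and (3),

$$H(V^+)=H(V)^2,\qquad H(V^-)\le2^{2\theta}H(V).$$

Let $U$ be the first node on the path to $V$ with $Z(U)\le e^{-25m}$. Then $Z(U)\ge e^{-M}$. The map $y\mapsto\cosh(2\theta\operatorname{arccosh}y)$ is concave and increasing on $[1,\infty)$. Since $\psi_U(1/2)\le1/Z(U)$, Jensen's inequality gives $\psi_U(\theta)\le\cosh(2\theta\ln(2/Z(U)))$. Thus

$$H(U)\le2^{2\theta}\,\frac{1+Z(U)^{4\theta}}2\le2^{2\theta}\,\frac{1+e^{-1}}2.$$

Suppose there are $w$ plus signs between $U$ and $V$. Then $Z(V)\ge e^{-2^wM}$, and

$$H(V)\le\big(2^{2\theta m}H(U)\big)^{2^w}\le0.71^{2^w}\le e^{-2^w/4}\le Z(V)^{1/(4M)}.$$

Finally, let $\lambda=1/(2-4\theta)$. Hölder's inequality gives $\psi_V(1/4)\le\psi_V(\theta)^\lambda Z(V)^{\lambda-1}$. This says $\rho(V)\le H(V)^{2\lambda}$, which is at most $H(V)$. ∎

By (3), one step at most doubles $Z$. So for any $\gamma\le1/4$, with $\zeta=\gamma^{4M}/n$, Lemma 10 yields:

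$$\text{if }Z(V)\le\zeta,\text{ then }V\text{ and all nodes below it have }Z\le n\zeta\text{ and }\rho\le\gamma.\tag{7}$$

**Lemma 11.** *For every $V$ with $Z(V)>0$,*
$$Z(V^-)\ge2Z(V)\big(1-3\rho(V)\big),\qquad|\chi_{V^-}(\omega)-\chi_V(\omega)|\le6(1+|\omega|)\rho(V).$$

*Proof.* If $p_2\le p_1$, then $|t_1t_2-t_1|\le2p_2$ and $|g_\omega(t_2)|\le2\sqrt{p_2}$. By (5),

$$|g_\omega(t_1t_2)-g_\omega(t_1)-g_\omega(t_2)|\le6(1+|\omega|)\sqrt{p_2}\le6(1+|\omega|)(p_1p_2)^{1/4}.$$

By symmetry, the final bound holds for all $p_1,p_2$. Moreover,

$$B(V)=\mathbb E_V\big[p^{1/4}(1-p)^{3/4}+p^{3/4}(1-p)^{1/4}\big]\ge\mathbb E_V\,p^{1/4}.$$

Hence $|\Phi_{V^-}-2\Phi_V|\le6(1+|\omega|)\rho(V)Z(V)$. Setting $\omega=0$ gives the first claim. The second follows from

$$2Z(V)(\chi_{V^-}-\chi_V)=(\Phi_{V^-}-2\Phi_V)+(2Z(V)-Z(V^-))\chi_{V^-}.\qquad∎$$

To pass from $Z$ to $P_e$, define

$$J_\Omega(U)=\frac1{4\pi}\int_{-\Omega}^\Omega\frac{\chi_U(\omega)}{1/4+\omega^2}\,d\omega.$$

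Fourier inversion of $e^{-|x|/2}$ gives $P_e(U)=Z(U)J_\infty(U)$.

**Lemma 12.** *If the string of a node $U$ ends in $+$, then for every integer $\Omega\ge2$,*
$$J_\Omega(U)\ge\frac1{25nL},\qquad J_\Omega(U)\le J_\infty(U)\le\big(1+O(1/\Omega)\big)J_\Omega(U).$$

*Proof.* The function $\chi_U$ is a square, so it is nonnegative. By Jensen's inequality, $\mathbb E|\Lambda|\le2\ln(2/Z(U))\le3nL$. Hence $\chi_U(\omega)\ge1/2$ for $|\omega|\le1/(6nL)$, which gives the first bound.

The function $\Delta(\omega)=\max(0,1-|\omega|)$ has a nonnegative Fourier transform $\hat\Delta$. For every integer $j$,

$$\int\chi_U(\omega)\Delta(\omega-j)\,d\omega=\mathbb E[\hat\Delta(\Lambda)\cos j\Lambda]\le\int\chi_U\Delta=O(J_\Omega(U)).$$

The translates $\Delta(\omega-j)$ sum to one. So the part of $J_\infty$ from $|\omega|>\Omega$ is $O\big(J_\Omega(U)\sum_{j\ge\Omega}(j-1)^{-2}\big)$. ∎

**Proposition 13.** *With the parameters (6), let $V$ and $V^s$ be nodes with $Z(V)\le\zeta$, and let $w=w(s)$. Then*
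$$Z(V^s)=(1+O(\delta))\,2^{a(s)}Z(V)^{2^w},\qquad P_e(V^s)=(1+O(\delta))\,2^{a(s)}P_e(V^{+^w}).$$

*Proof.* Follow $s$ one sign at a time, using (7) and Lemma 11. Track the relative deficit of $Z$ from the claimed formula, and the distance between $\chi$ and the corresponding power of $\chi_V$. A plus step at most doubles both errors. A minus step adds at most $3\gamma$ to the first and $6(1+|\omega|)\gamma$ to the second. Hence the first formula holds with relative error $3n\gamma$, and

$$|\chi_{V^s}(\omega)-\chi_{V^{+^w}}(\omega)|\le6n\gamma(1+|\omega|).$$

Suppose $s$ ends in $+$, and take $\Omega=1/\delta$. The values of $J_\Omega$ for $V^s$ and $V^{+^w}$ differ by $O(n\gamma/\delta)=O(\delta/(nL))$. By Lemma 12, their values of $J_\infty$ agree within a factor $1+O(\delta)$. This gives the second formula, which is also trivial for empty $s$.

Each trailing minus sign increases $a(s)$ by one. By (4) and (7), it multiplies $P_e$ by $2(1-O(\gamma))$. This covers all remaining strings. ∎

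## VII. Analysis

We first supply the evaluations used in Algorithm B.

**Lemma 14.** *Let $V$ and $V^{+^w}$ be nodes, with $w\ge0$ and $Z(V)\ge2^{-x}$. Then $P_e(V^{+^w})$ can be computed within a factor $1+O(\delta)$ in time $\mathrm{poly}(L,m,x,1/\delta)$.*

*Proof.* Suppose first that $w\ge1$. Put $K=2^w$ and $\Omega=1/\delta$. By Lemma 12, it suffices to find $Z(V)^K$ to relative error $O(\delta)$ and $J_\Omega(V^{+^w})$ to additive error $O(\delta/(nL))$ and relative error $O(\delta)$ combined. For the former, compute $Z(V)$ to relative error $\delta/n$ by Proposition 7, and square $w$ times in floating point.

For the latter, Proposition 7 gives a polynomial $\Pi$ with $|\Pi-\chi_V|\le\delta/(n^2L)$ on $[-\Omega,\Omega]$. There $\Pi^K$ is within $O(\delta/(nL))$ of $\chi_V^K$. We integrate $\Pi^K$ without expanding it.

Let $\alpha_j=(1+\delta/K)^{1-j}$ for $0\le j\le N$, where $N=O(\delta^{-1}\log(nL/\delta))$ is such that $\alpha_N^K\le\delta/(nL)$. Note that $|\Pi|\le\alpha_0$ on $[-\Omega,\Omega]$. The real roots of the polynomials $\Pi\pm\alpha_j$ split this interval into polynomially many pieces. On each piece, either $\Pi^K\le\delta/(nL)$, or $\Pi^K$ is constant up to a factor $e^\delta$. These roots can be enclosed in rational intervals of total length at most $\delta/(nL)$ in polynomial time [18]. Discard those intervals, and integrate $1/(1/4+\omega^2)$ over each remaining piece. This achieves the required accuracy.

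Now let $w=0$, and remove the trailing minus signs from the string of $V$. What remains is either $W$, whose error probability is known, or a node $U^+$ with $Z(U)\ge2^{-x}/n$, which was just treated. Restore the signs using $p\mapsto2p(1-p)$, rounding to relative error $\delta/m$ at each step. This map is concave and increasing on $[0,1/2]$ and vanishes at $0$, so it does not enlarge relative errors. ∎

To count open nodes, let $Z_j$ be the Bhattacharyya parameter of a uniformly random node at depth $j$. We use the following result of Mondelli, Hassani and Urbanke [19, Lemma 6 and the proofs of Theorems 1 and 2]. There are absolute constants $\alpha,C>0$ such that, for all BMS channels and all $j$,

$$\mathbb E\big[(Z_j(1-Z_j))^\alpha\big]\le C\,2^{-j/4.714}.\tag{8}$$

**Lemma 15.** *There are $O(n^{4/5}\log(1/\zeta))$ nodes with $\zeta/2<Z<1-\zeta/2$.*

*Proof.* Call a node *low* if $Z<2^{-10}$, *high* if $1-Z^2<2^{-10}$, and *central* otherwise. By (8), a random node at depth $j$ is central with probability $O(2^{-j/5})$.

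Put $u=-\log_2Z$ at low nodes and $u=-\log_2(1-Z^2)$ at high nodes. Let $Y=1/u$ at these nodes, and $Y=0$ at central ones. No step leads from low to high or back. By (3), at a low or high node one transform at least doubles $u$, and the other lowers it by at most $1$. Since $\frac12(\frac12+\frac{10}9)<0.81$,

$$\mathbb EY_{j+1}\le0.81\,\mathbb EY_j+O(2^{-j/5}).$$

As $0.81<2^{-1/5}$, it follows that $\mathbb EY_j=O(2^{-j/5})$. A node counted in the lemma is central or has $Y\ge1/\log_2(2/\zeta)$. Apply Markov's inequality and sum over $j\le m$. ∎

*Proof of Theorem 1.* We obtain factors $1+O(\delta)$ with absolute constants, and then rescale $\delta$.

(a) Open nodes have $\zeta/2<Z<1-\zeta/2$. So every node visited by Algorithm B has $Z\ge\min(2^{-L},\zeta^2/4)$. The running time now follows from Proposition 7 and Lemma 14.

At a good node $Z\le\zeta$, and the returned value is correct by Proposition 13. At a bad node $1-Z\le\zeta$. One step at most doubles $1-Z$, so $1-Z(W_i)\le\delta^2$, and (4) gives $P_e(W_i)=\frac12(1-O(\delta))$.

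To estimate $Z(W_i)$, make the same walk. Return $2^{a(s)}Z(V)^{2^{w(s)}}$ at a good node, $1$ at a bad node, and $Z(V)$ at an open leaf. This needs only $Z(V)$ to relative error $\delta/n$, so the time is polynomial in $\log(1/\delta)$.

(b) Store each evaluation with a mantissa of $O(\log(1/\delta))$ bits and an exponent of $O(\log(nL))$ bits. Let $\mathcal A$ consist of the $k$ indices with the smallest pairs $(\hat P_i,i)$. This set minimizes $\sum\hat P_i$, so its union bound is at most $(1+O(\delta))P_{W,n}(k)$. Its description is the $k$th smallest pair, and membership is decided by running Algorithm B.

To find this pair, explore the tree, descending only from open nodes. At each good node $V$, tabulate $P_e(V^{+^w})$ for all admissible $w$. Also evaluate the open leaves. By Lemma 15, this takes time $n^{4/5}\,\mathrm{poly}(L,m,1/\delta)$.

We then run a binary search, for which we must count the pairs up to a given $(\tau,i^*)$. The set $\{i\le i^*\}$ is a union of at most $m+1$ subtrees. So it suffices to count, in any subtree, the leaves with $\hat P_i\le\tau$ or with $\hat P_i<\tau$. Bad nodes and open leaves are immediate.

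Below a good node, use $a(s's)=2^{w(s)}a(s')+a(s)$. The count is then a sum of at most $m+1$ numbers of the form

$$N(r,w,E)=\#\{s\in\{-,+\}^r:\ w(s)=w,\ a(s)\le E\}.$$

Splitting on the last sign gives

$$N(r,w,E)=N(r-1,w,E-1)+N(r-1,w-1,\lfloor E/2\rfloor).$$

After $j$ halvings, the third argument lies within $m$ of $E/2^j$. Hence only $O(m^3)$ states occur, and the binary search fits in the stated time.

Finally, list $\mathcal A$ by a depth-first traversal that updates $a(s)$ and $w(s)$ and reads the tables. This takes $O(1)$ word operations for each of the $2n-1$ nodes. ∎

## VIII. Tightness of the Union Bound

In this section $W$ is fixed, $0<Z(W)<1$, and implied constants may depend on $W$. Ties in the decoder are broken by fair coins, and we may assume that the all-zero word is sent. Let $\mathcal E_s$ be the event that the decision on $W^s$ is wrong when all earlier bits are supplied correctly. The block error event is $\bigcup_{s\in\mathcal A}\mathcal E_s$; see [2], [11].

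Let $X_s$ be the square root of the likelihood ratio of input $1$ to input $0$ at the output of $W^s$. Then $X_s\ge1$ on $\mathcal E_s$, and

$$\mathbb EX_s=Z(W^s),\qquad\mathbb E\sqrt{X_s}=B(W^s).$$

The variables at one depth are computed from two independent copies of the whole family at the preceding depth [1]. Marking these copies by $(1)$ and $(2)$, the usual recursion gives

$$X_{s+}=X_s^{(1)}X_s^{(2)},\qquad\sqrt{X_{s-}}\le\sqrt{X_s^{(1)}}+\sqrt{X_s^{(2)}}.\tag{9}$$

For strings of equal length, define

$$\Gamma(s,s')=\frac{\mathbb E\sqrt{X_sX_{s'}}}{\sqrt{Z(W^s)Z(W^{s'})}}\le1.$$

We first show that $\Gamma$ is not too close to $1$. The following quantities measure how far $V$ is from an erasure channel:

$$h(V)=\frac{\mathbb E_V[z(1-z)]}{Z(V)}=\mathbb E[1-\operatorname{sech}(\Lambda/2)],\qquad q(V)=\mathbb E_V\,t^2,\qquad\sigma(V)=\frac{h(V)}{q(V)}.$$

Note that $h\le\sigma$, and that $\sigma(W)>0$ unless $W$ is equivalent to a BEC.

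**Lemma 16.** *$\sigma(W^s)\ge\min\{\sigma(W),1/800\}\,(3/5)^{|s|}$.*

*Proof.* We show that each transform multiplies $\sigma$ by at least $1/4$, and by at least $3/5$ when $\sigma\le1/200$. The lemma then follows by induction.

Consider the plus transform. By (2) and Jensen's inequality over the signs,

$$1-q(V^+)=\mathbb E\frac{z_1^2z_2^2}{1+T_1T_2}\ge(1-q)^2,$$

so $q(V^+)\le2q$. Two tilted variables have the same sign with probability at least $1/2$, whatever their magnitudes. Hence $h(V^+)\ge h/2$. Furthermore, for $z_1,z_2>0$, the average of $\operatorname{sech}((\ell_1\pm\ell_2)/2)$ over the sign is

$$\frac{z_1z_2}{1-t_1^2t_2^2}\le z_1z_2+t_1^2t_2^2\le z_1z_2+4(1-z_1)(1-z_2).$$

Here we used $z_1z_2\le1-t_1^2t_2^2$. Averaging under the tilted law gives $h(V^+)\ge2h-5h^2$. Thus

$$\sigma(V^+)\ge\sigma\max\{1/4,\ 1-5\sigma/2\}.$$

Now consider the minus transform. Put $\varphi(z)=z/(1+z)$, so that $z(1-z)=t^2\varphi(z)$, and write $\varphi_j=\varphi(z_j)$. We have $\varphi(z_-)\ge\max(\varphi_1,\varphi_2)\ge\frac12(\varphi_1+\varphi_2)$. We also claim that

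$$\varphi(z_-)\ge\tfrac23(\varphi_1+\varphi_2)-26\varphi_1\varphi_2.$$

If $z_1,z_2\le1/25$, this follows from $0.706(z_1+z_2)\le z_-\le0.057$. If, say, $z_1>1/25$, then $26\varphi_1\varphi_2\ge\varphi_2$, and it follows from $\varphi(z_-)\ge\varphi_1$.

Multiply both bounds by $t_1^2t_2^2$ and take expectations. With $D=hZ$, we obtain

$$D(V^-)\ge\max\{Dq,\ \tfrac43Dq-26D^2\}.$$

Since $q(V^-)=q^2$ and $Z(V^-)\le2Z$, this gives $\sigma(V^-)\ge\sigma\max\{1/2,\ 2/3-13\sigma\}$. ∎

**Lemma 17.** *There is $c_W>0$ with the following property. If $s\ne s'$ have length $j$ and $Z(W^s),Z(W^{s'})\le1/2$, then $\Gamma(s,s')\le1-c_W(3/5)^j$.*

*Proof.* For a BEC, $X_s$ is the erasure indicator. Distinct indicators have correlation coefficient at most $1/3$ [10, Property 3]. Thus $\Gamma\le1/3+\sqrt{Z(W^s)Z(W^{s'})}\le5/6$.

Otherwise, suppose $s$ is decoded before $s'$. View $W$ as adding binary noise with revealed crossover probabilities. Let $v$ be the noise vector multiplied by the inverse of the polar transform. Let $\mathcal G$ consist of the crossover probabilities and the coordinates of $v$ before $s'$. Then $X_s$ is determined by $\mathcal G$.

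Given $\mathcal G$, the bit $v_{s'}$ takes its two values with probabilities $p\le1/2$ and $1-p$, where $p$ is the crossover variable of $W^{s'}$. The variable $X_{s'}^2$ is the probability of the other value divided by that of the realized value. Therefore

$$\mathbb E\big[\sqrt{X_{s'}}\mid\mathcal G\big]^2=\big(p^{1/4}(1-p)^{3/4}+p^{3/4}(1-p)^{1/4}\big)^2=\frac{z(1+z)}2.$$

By the Cauchy–Schwarz inequality, $\Gamma(s,s')^2\le1-h(W^{s'})/2$. Since $q\ge1-Z\ge1/2$, Lemma 16 completes the proof. ∎

*Proof of Theorem 2.* Take $\gamma=n^{-10}$ and $\zeta=\gamma^{4M}/n$, so that $\log(1/\zeta)=O(m^2)$.

Consider two nodes $W^s,W^{s'}$ at the same depth, both with $\rho\le\gamma$. Write $Z,Z',B,B',\Gamma$ for their parameters. By (9) and Lemma 11,

$$\Gamma(s+,s'+)=\Gamma^2,$$

$$\Gamma(s-,s'-)\le\frac{2\Gamma\sqrt{ZZ'}+2BB'}{2(1-3\gamma)\sqrt{ZZ'}}\le\Gamma+5\gamma,$$

$$\Gamma(s+,s'-)\le\frac{2\Gamma\sqrt{ZZ'}\,B}{Z\sqrt{Z'}}\le2\sqrt\gamma.$$

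The case $(s-,s'+)$ is symmetric to the last one.

Now let $s\ne s'$ be in $\mathcal A$. By (4), both leaves have $Z\le2^{1-n^{0.45}/2}$. For large $n$ this is below $\zeta$, while $Z(W)>\zeta$. On each of the two paths, take the first depth at which $Z\le\zeta$, and let $j$ be the larger of these depths. By (7), the three rules above apply from depth $j$ on.

Suppose $s$ and $s'$ differ somewhere after position $j$. Just after the last difference, $\Gamma\le2\sqrt\gamma$. Hence $\Gamma(s,s')\le2\sqrt\gamma+5m\gamma$.

Otherwise, the prefixes of length $j$ are distinct and are followed by a common suffix, with $w$ plus signs. One of the two nodes at depth $j$ has $Z\ge\zeta^2$. Its leaf therefore has $Z\ge\zeta^{2^{w+1}}$. For large $n$ this forces $w\ge0.44m$, and so $j\le0.56m$. Lemma 17 and the first two rules give

$$\Gamma(s,s')\le\exp\big(-c_W\,2^{0.44m}(3/5)^{0.56m}\big)+5n\gamma\le\exp(-c_Wn^{0.02})+5n\gamma.$$

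In both cases $\Gamma(s,s')=O(n^{-5})$.

For large $n$, every $s\in\mathcal A$ contains a plus sign. Trailing minus signs do not decrease $P_e$, and they multiply $Z$ by at most $n$. So Lemma 12 gives $Z(W^s)=O(n^2)P_e(W^s)$. Consequently

$$\Pr(\mathcal E_s\cap\mathcal E_{s'})\le\Gamma(s,s')\sqrt{Z(W^s)Z(W^{s'})}=O(n^{-3})\big(P_e(W^s)+P_e(W^{s'})\big).$$

Summing over pairs, Bonferroni's inequality yields

$$P_{\rm block}(\mathcal A)\ge\big(1-O(n^{-2})\big)\sum_{s\in\mathcal A}P_e(W^s).\qquad∎$$

## IX. Channels with Continuous Output Alphabet

The algorithms use $W$ only through the bound $Z(W)\ge2^{-L}$, the value $P_e(W)$, and the first line of Algorithm A. Theorem 1 therefore holds for any fixed BMS channel for which two things can be computed in time $\mathrm{poly}(b)$: the number $P_e(W)$ to $b$ bits, and a rational channel within distance $2^{-b}$ of $W$.

The binary-input Gaussian channel with fixed rational noise variance $v$ is an example. Here $T=\tanh(Y/v)$, where $Y$ is the channel output under uniform input. For $f\in\mathcal F$, the product of $f(\tanh(y/v))$ and the density of $Y$ is holomorphic on the strip $|\operatorname{Im}y|<\pi v/4$, and is bounded there uniformly in $f$. Truncate to $|y|=O(b)$ and split into intervals of length $v$. Gauss–Legendre quadrature with $O(b)$ points on each interval has positive weights and gives total error $2^{-b-1}$, uniformly in $f$. Rounding and normalizing gives the required channel.

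## Appendix: Proof of Theorem 4

The numbers $P_e(W_i)$ have a known common denominator of $\mathrm{poly}(L,n)$ bits. An algorithm of the second kind would therefore compute them exactly, and would yield one of the first kind. So suppose that optimal sets can be found in polynomial time.

We can then compare any two bit-channels $W_i,W_j$, by computing an optimal set for every $k$. If one of these sets contains $i$ but not $j$, then $P_e(W_i)\le P_e(W_j)$. If none does, then $P_e(W_i)\ge P_e(W_j)$. We use such comparisons to solve Exact Cover by 3-Sets, which is NP-complete [20].

*Encoding the instance.* Let $S_1,\dots,S_N$ be triples in $\{1,\dots,3\nu\}$. By adding disjoint triples of new elements, assume that $K=\nu+1=2^r\ge4$. Put

$$u_j=\sum_{x\in S_j}(2K+1)^x,\qquad y_0=\sum_{x=1}^{3\nu}(2K+1)^x,\qquad Y=y_0+1.$$

For $y\in\{y_0-1/K,\ y_0,\ y_0+1/K\}$, let $\xi$ be uniform on the list $\pm u_1,\dots,\pm u_N,\pm y$. Let $G_a(y)$ be the expected modulus of a sum of $a\le K$ independent copies of $\xi$. Write $\partial^2G_a$ for its second difference over the three values of $y$.

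Each outcome of the sum has the form $cy+\sum c_ju_j$, with $|c|+\sum|c_j|\le a$. It contributes to $\partial^2G_a$ only if $c\ne0$ and it vanishes at $y_0$. In that case its second difference is $2|c|/K$.

Vanishing at $y_0$ means that $c+\sum_{j:x\in S_j}c_j=0$ for every $x$, because the base is $2K+1$. Summing over $x$ gives $\sum c_j=-\nu c$. This forces $a=K$ and $|c|=1$, with all nonzero $c_j$ of the same sign. These $c_j$ then select an exact cover. Conversely, every exact cover gives such an outcome.

Thus $\partial^2G_a=0$ for $a<K$. Also, $\partial^2G_K=0$ if there is no cover, and $\partial^2G_K\ge(2/K)(2N+2)^{-K}$ if there is one.

*The channel.* Let $W$ have $t=1$ with probability $1-\epsilon$, and $t=\eta|\xi|$ with probability $\epsilon$, where $0<\eta<1/Y$. Put $H=K^3$ and $n=K^4$. Let $i$ and $j$ have the strings $-^{3r}+^r$ and $+\,-^{4r-1}$. The value $P_e(W_j)$ can be computed exactly in polynomial time, from $W^+$ and (4).

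At $\eta=0$ the channel is a BEC, and these two bit-channels have erasure probabilities

$$f_i(\epsilon)=(1-(1-\epsilon)^H)^K,\qquad f_j(\epsilon)=1-(1-\epsilon^2)^{n/2}.$$

By coupling the $n$ channel uses, each $2P_e$ is within $n\eta Y$ of the corresponding $f$, and each $P_e$ is $n$-Lipschitz in $\epsilon$.

After the $3r$ minus steps on the path to $i$, the variable $T$ is of one of three types. It is $\pm1$ with probability $(1-\epsilon)^H$. It is distributed as $\eta\xi$ with probability $\alpha=H\epsilon(1-\epsilon)^{H-1}$. With the remaining probability $\beta$, it has modulus at most $(\eta Y)^2$. For independent copies $T_1,\dots,T_K$, (2) gives

$$1-2P_e(W_i)=\tfrac12\,\mathbb E\Big|\prod_l(1+T_l)-\prod_l(1-T_l)\Big|.$$

Conditioned on some $T_l$ being of the first type, the right-hand side is $1$. Expanding the products in the other case, we obtain

$$1-2P_e(W_i)=1-f_i(\epsilon)+\eta F(\epsilon,y)+O(2^K\eta^2Y^2),\tag{10}$$

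where

$$F(\epsilon,y)=\sum_{a=0}^K\binom Ka\alpha^a\beta^{K-a}G_a(y).$$

By coupling again, $F$ is $nKY$-Lipschitz in $\epsilon$. Its second difference in $y$ is $\alpha^K\partial^2G_K$. On the interval $1/(2H^2)\le\epsilon\le1/K^2$, this is zero if there is no cover. If there is one, it is at least an explicit number $g=2^{-\mathrm{poly}(K,N)}$.

*Recovering $F$.* At the left end of that interval, $f_i\le(H\epsilon)^4<\epsilon^2\le f_j$. At the right end, $f_i\ge1-Ke^{-K}>1/2\ge f_j$. The integer polynomial $f_i-f_j$ has leading coefficient $2$, so it has no rational root in the interval.

By bisection, find dyadic numbers $\epsilon_0<\epsilon_1$ at which $f_i-f_j$ has opposite signs, with $nKY(\epsilon_1-\epsilon_0)\le g/100$. At both points, $|f_i-f_j|\ge2^{-\mathrm{poly}(K,N)}$. Choose $\eta=2^{-\mathrm{poly}(K,N)}$ so small that $P_e(W_i)-P_e(W_j)$ has the same signs at these points, and the error term in (10) is at most $\eta g/100$.

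For each of the three values of $y$, bisect $[\epsilon_0,\epsilon_1]$ using the comparison procedure. In polynomially many steps we find $\epsilon$ with $|P_e(W_i)-P_e(W_j)|\le\eta g/100$. Since $P_e(W_j)$ is known, (10) determines $F(\epsilon_0,y)$ to within $g/10$. We thus obtain its second difference to within $2g/5$, which decides whether an exact cover exists. ∎
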